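# The intersection form in $H^*(\overline M_{0n})$ from Keel's relations and the cycle lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Kaufmann's formula for the intersection number of two monomials in the boundary divisors of $\overline M_{0n}$. It is a single induction with $n$ fixed. Each step applies one of Keel's linear relations and counts the orderings of a finite set. No normal bundles, $\psi$-classes or forgetful maps are needed.

## 0. Introduction

The moduli space $\overline M_{0n}$ of stable $n$-pointed rational curves has one boundary divisor for each stable 2-partition of the marked points. Keel [Ke] found the relations among these divisors, and Kontsevich and Manin [KMK] translated them into a calculus of trees. Kaufmann [Ka, Theorem 2.5] then evaluated every monomial of top degree. A monomial containing two disjoint divisors is zero, and every other monomial is encoded by a tree with multiplicities. In §2 we prove his result in full.

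**Theorem (Kaufmann).** *Let $\mu_1,\mu_2$ be monomials of complementary degree in the boundary divisors, with $\mu_1\mu_2=\operatorname{mon}(\tau,m)$. Then $(\tau,m)$ has at most one good multiplicity orientation. If it has none, then $\langle\mu_1\mu_2\rangle=0$. If it has one, say $a$, then*
$$
\langle\mu_1\mu_2\rangle=\prod_{v\in V_\tau}(-1)^{|v|-3}\frac{(|v|-3)!}{\prod_{f\in F_\tau(v)}(a(f)!)^2}\ \prod_{e\in E_\tau}(m(e)-1)!. \tag{0.1}
$$

The notation is explained in §1 and 2.1, and the values of $a$ are given by (2.3).

The proof in [Ka] restricts to the stratum of $\tau$, writes it as a product of smaller moduli spaces, and expands the classes of the normal bundles. The integral over each factor is then computed by induction along forgetful maps. The shortest version known to us follows the same plan in the language of $\psi$-classes; see Gillespie and Levinson [GL], and the outline in [DR, §1]. It takes as an input the multinomial formula for integrals of $\psi$-classes. That formula amounts to a special case of the theorem (see 3.2) and needs its own proof, usually by the comparison lemma and the string equation.

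Our proof dispenses with all of these steps. It uses only the three facts listed in 1.1, and we check directly that the right side of (0.1) obeys the recursion which they impose.

The two tools are known, and we prove both. The recursion is that of [KMK, Proposition 1.4.1], and the count rests on the cycle lemma of Dvoretzky and Motzkin [DM]. The closest earlier argument is due to Qi [Q]. There the recursion is combined with identities for multinomial coefficients to treat certain star-shaped trees, and general trees are reduced to these by a geometric edge-cutting theorem. Eur [E] likewise expands monomials by linear relations in the Chow ring of a matroid, where chains take the place of trees. Our contribution is the observation that the cycle lemma solves the recursion for all trees at once, including those with intersection number zero.

In §3 we work out an example and recover the formula for $\psi$-classes.

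**0.1 Notation.** We fix $n\ge 3$ and put $\overline n=\{1,\dots,n\}$. Divisors have degree one, so the top degree is $n-3$. We write $\langle\mu\rangle=\int_{\overline M_{0n}}\mu$.

## §1 Partitions, trees and a recursion

**1.1 Keel's relations.** An unordered partition $\sigma=\{S_1,S_2\}$ of $\overline n$ is *stable* if $|S_1|,|S_2|\ge2$. Let $D_\sigma$ be the class of its boundary divisor. We write $ij\,\sigma\,kl$ if $i,j$ lie in one part and $k,l$ in the other. Two partitions *cross* if each part of one meets each part of the other. We use the following facts.

1. If $\sigma$ and $\rho$ cross, then $D_\sigma D_\rho=0$.
2. For distinct $i,j,k,l$ we have $\sum_{ij\sigma kl}D_\sigma=\sum_{ik\sigma jl}D_\sigma$.
3. If $\sigma_1,\dots,\sigma_{n-3}$ are distinct and no two cross, then $\langle D_{\sigma_1}\cdots D_{\sigma_{n-3}}\rangle=1$.

The first two are Keel's relations [Ke]; we do not need his theorem that they generate all relations. The third says that such divisors meet transversally in one point [KMK, 1.3.1 and 1.7]. It is also how the functional $\langle\ \rangle$ is specified in [Ka].

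**1.2 Trees with multiplicity.** An $n$-tree $\tau$ has vertices $V_\tau$, edges $E_\tau$, and $n$ tails labelled by $\overline n$. Each edge consists of two flags, one at each end, and each tail is one flag. Let $F_\tau$ be the set of flags, $F_\tau(v)$ the set of those at $v$, and $|v|=|F_\tau(v)|$. All our trees are stable, that is, $|v|\ge3$ for every $v$. A label $i$ lies *behind* $f\in F_\tau(v)$ if the path from $v$ to the tail $i$ starts with $f$. Every flag has a label behind it.

Cutting an edge $e$ gives a stable partition $\sigma(e)$ of the labels. This identifies $n$-trees with sets of pairwise non-crossing stable partitions [B], [KMK, Proposition 1.3]. Indeed, in such a set the parts not containing $n$ are pairwise nested or disjoint, and the tree is the inclusion diagram of these parts together with $\overline{n-1}$. Removing a partition contracts an edge, so adding a partition splits a vertex in two.

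A *tree with multiplicity* $(\tau,m)$ has in addition a positive integer $m(e)$ for each edge. Its monomial is
$$
\operatorname{mon}(\tau,m)=\prod_{e\in E_\tau}D_{\sigma(e)}^{m(e)},
$$
and its degree is $\sum_e m(e)$. Every monomial without crossing factors has this form for a unique $(\tau,m)$.

**1.3 Lowering a multiplicity.** Let $e$ be an edge with $m(e)\ge2$, with flags $f_1,f_2$ at the vertices $v_1,v_2$. For $s=1,2$, *reserve* two flags at $v_s$ other than $f_s$. Let $I_s$ be the set of flags at $v_s$ which are neither $f_s$ nor reserved, so $|I_s|=|v_s|-3$.

For a nonempty $J\subseteq I_s$, form $\tau_J$ by splitting $v_s$ into two vertices $v',v''$ joined by a new edge. The vertex $v'$ receives $f_s$ and $J$, and $v''$ receives the other flags of $v_s$. Thus
$$
|v'|-3=|J|-1,\qquad |v''|-3=|I_s|-|J|. \tag{1.1}
$$
Let $m_J$ equal $1$ on the new edge, $m(e)-1$ on $e$, and $m$ elsewhere. Then $(\tau_J,m_J)$ has the same degree as $(\tau,m)$ and one more edge.

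**1.3.1 Lemma** (cf. [KMK, Proposition 1.4.1]). *We have*
$$
\operatorname{mon}(\tau,m)=-\sum_{s=1}^2\ \sum_{\emptyset\ne J\subseteq I_s}\operatorname{mon}(\tau_J,m_J). \tag{1.2}
$$

**Proof.** Choose one label behind each reserved flag: $i,j$ at $v_1$ and $k,l$ at $v_2$. Multiply relation 2 of 1.1 by the monomial $\operatorname{mon}(\tau,m)/D_{\sigma(e)}$, which still contains the divisor of every edge of $\tau$. The right side vanishes, because every $\sigma$ with $ik\,\sigma\,jl$ crosses $\sigma(e)$.

On the left we may discard each $\sigma$ which crosses the partition of an edge. The remaining $\sigma$ come from edges of $\tau$ or from splittings of vertices. The only edge separating $i,j$ from $k,l$ is $e$, and it contributes $\operatorname{mon}(\tau,m)$. At a vertex other than $v_1,v_2$, at least three of the four labels lie behind one flag, so no splitting there contributes. A splitting of $v_s$ separates $i,j$ from $k,l$ exactly when it separates $f_s$ from both reserved flags. These splittings give the terms $\operatorname{mon}(\tau_J,m_J)$. $\square$

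## §2 The intersection formula

**2.1 Definition** ([Ka]). A *good multiplicity orientation* of $(\tau,m)$ is a map $a:F_\tau\to\mathbb Z_{\ge0}$ which vanishes on the tails and satisfies
$$
a(f)+a(f')=m(e)-1\quad\text{for every edge } e=\{f,f'\}, \tag{2.1}
$$
$$
\sum_{f\in F_\tau(v)}a(f)=|v|-3\quad\text{for every vertex } v. \tag{2.2}
$$
We call it a *good orientation* for short.

**2.2 Lemma** (cf. [Ka, Lemmas 2.3 and 2.4]). *Let $f$ be a flag of an edge. Cut this edge, let $C$ be the component containing the vertex of $f$, and let $S$ be the set of labels on $C$. Then every good orientation satisfies*
$$
a(f)=|S|-2-\sum_{e\in E_C}m(e). \tag{2.3}
$$
*In particular there is at most one good orientation.*

**Proof.** If $C$ has $p$ edges, then its $p+1$ vertices carry $2p+|S|+1$ flags. Summing (2.2) over these vertices and using (2.1) gives $a(f)+\sum_{e\in E_C}(m(e)-1)=|S|-2-p$. $\square$

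**2.3 Lemma.** *Let $I$ be a finite set with integer weights $b(g)\le1$ for $g\in I$, and put $b(J)=\sum_{g\in J}b(g)$. For every integer $c$ with $1\le c\le b(I)$,*
$$
\sum_{J\subseteq I,\ b(J)=c}c\,(|J|-1)!\,(|I|-|J|)!=|I|!. \tag{2.4}
$$

**Proof.** Along any ordering of $I$, the partial sums of the weights go from $0$ to $b(I)$ and rise by at most one at each step. So there is a shortest initial segment $J$ of weight $c$, and all shorter initial segments have weight less than $c$. We sort the $|I|!$ orderings according to the set $J$.

Fix $J$ with $b(J)=c$, and put $r=|J|$. The complement of $J$ can be ordered in $(|I|-r)!$ ways, and $J$ has $(r-1)!$ cyclic orders. It remains to prove the cycle lemma: exactly $c$ of the $r$ rotations of a cyclic order have all their proper partial sums less than $c$.

Extend the cyclic order to an $r$-periodic sequence $(g_t)_{t\in\mathbb Z}$. Define heights by $h_0=0$ and $h_t-h_{t-1}=b(g_t)$, so that $h_{t+r}=h_t+c$. The rotation ending at $g_t$ qualifies exactly when $h_u<h_t$ for $t-r\le u<t$, or equivalently for all $u<t$. Call such a time $t$ a record. The heights go from $-\infty$ to $+\infty$ and rise by at most one at each step, so successive records have consecutive integer heights. Shifting time by $r$ preserves records and adds $c$ to their heights. Hence each period contains exactly $c$ records. $\square$

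**2.4 Theorem.** *Let $(\tau,m)$ have degree $n-3$. Then $\langle\operatorname{mon}(\tau,m)\rangle$ is zero if $(\tau,m)$ has no good orientation. Otherwise it equals the right side of (0.1), with $a$ given by (2.3).*

**Proof.** Denote the asserted value by $W(\tau,m)$. We use induction on $n-3-|E_\tau|$, which equals both $\sum_e(m(e)-1)$ and $\sum_v(|v|-3)$. If this number is zero, then $m\equiv1$ and every vertex is trivalent. In this case $a\equiv0$ is good and $W=1$, in agreement with fact 3 of 1.1.

Otherwise choose an edge $e$ with $m(e)\ge2$, and use the notation of 1.3. By (1.2) and the induction hypothesis, it suffices to show that
$$
W(\tau,m)=-\sum_{s=1}^2\ \sum_{\emptyset\ne J\subseteq I_s}W(\tau_J,m_J). \tag{2.5}
$$

We first find the nonzero terms. Let $\emptyset\neq J\subseteq I_s$. A good orientation $a_J$ of $(\tau_J,m_J)$ must vanish on both flags of the new edge, so we can regard it as a function on $F_\tau$. Given any $a_J:F_\tau\to\mathbb Z_{\ge0}$, let $a$ be obtained from it by adding $1$ at $f_s$. The edge conditions for $a_J$ and for $a$ are the same, and so are the conditions at the unsplit vertices. By (1.1), the conditions for $a_J$ at $v'$ and $v''$ add up to the condition for $a$ at $v_s$, and the one at $v'$ reads
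$$
a(f_s)=\sum_{g\in J}(1-a(g)). \tag{2.6}
$$
Thus $(\tau_J,m_J)$ has a good orientation exactly when $(\tau,m)$ has a good orientation $a$ satisfying $a(f_s)\ge1$ and (2.6). In particular, if $(\tau,m)$ has none, both sides of (2.5) vanish.

Now let $a$ be the good orientation of $(\tau,m)$. Put $c_s=a(f_s)$ and $b(g)=1-a(g)\le 1$. Condition (2.2) at $v_s$ gives $c_s\le b(I_s)$. The term of $J\subseteq I_s$ is nonzero exactly when $b(J)=c_s\ge1$. In that case, passing from $(\tau,m)$ to $(\tau_J,m_J)$ changes (0.1) as follows:

- the sign is reversed;
- $(|v_s|-3)!=|I_s|!$ becomes $(|J|-1)!\,(|I_s|-|J|)!$;
- $(c_s!)^2$ in the denominator becomes $((c_s-1)!)^2$;
- $(m(e)-1)!$ becomes $(m(e)-2)!$.

Therefore
$$
-W(\tau_J,m_J)=W(\tau,m)\cdot\frac{c_s}{m(e)-1}\cdot\frac{c_s\,(|J|-1)!\,(|I_s|-|J|)!}{|I_s|!}.
$$
By Lemma 2.3 the last fractions sum to $1$ over these $J$. So the subsets of $I_s$ contribute $W(\tau,m)\,c_s/(m(e)-1)$ to the right side of (2.5). This also holds if $c_s=0$, when all their terms vanish. Since $c_1+c_2=m(e)-1$ by (2.1), equation (2.5) follows. $\square$

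Taking $\operatorname{mon}(\tau,m)=\mu_1\mu_2$ gives the theorem of the introduction.

## §3 Particular cases

In this section we index a divisor by one part of its partition.

**3.1 An example.** Consider $D_{12}^2D_{34}^2$ on $\overline M_{07}$. The central vertex carries the tails $5,6,7$ and two flags $f,g$ leading to $\{1,2\}$ and $\{3,4\}$. We have $a(f)=a(g)=1$, so (0.1) gives $2$. Applying (1.2) to the edge of $f$, with the tails $6,7$ reserved, yields
$$
D_{12}^2D_{34}^2=-D_{12}D_{34}^2\,(D_{125}+D_{1234}+D_{12345}).
$$
The three summands belong to $J=\{5\},\{g\},\{g,5\}$ and contribute $1,0,1$. Here $c=1$, $b(5)=1$ and $b(g)=0$. The two nonzero terms match the two orderings $(5,g)$ and $(g,5)$, whose shortest initial segments of weight $1$ are $\{5\}$ and $\{g,5\}$.

**3.2 Integrals of $\psi$-classes.** Let $k\geq3$, and let $d_1,\dots,d_k\ge0$ have sum $k-3$. On $\overline M_{0,2k}$ the divisors $D_{\{i,k+i\}}$ define a star with $k$ edges. With multiplicities $d_i+1$, its good orientation has the values $d_i$ at the centre and zero elsewhere. Theorem 2.4 gives
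$$
\Big\langle\prod_{i=1}^kD_{\{i,k+i\}}^{\,d_i+1}\Big\rangle=(-1)^{k-3}\frac{(k-3)!}{d_1!\cdots d_k!}.
$$
These $k$ divisors meet transversally in a copy of $\overline M_{0k}$, on which $D_{\{i,k+i\}}$ restricts to $-\psi_i$. We recover the classical formula
$$
\int_{\overline M_{0k}}\psi_1^{d_1}\cdots\psi_k^{d_k}=\frac{(k-3)!}{d_1!\cdots d_k!}.
$$
Thus the main input of the geometric proofs is here a consequence of the theorem.

## References

[B] P. Buneman. *The recovery of trees from measures of dissimilarity.* In: Mathematics in the Archaeological and Historical Sciences, Edinburgh Univ. Press, 1971, 387–395.

[DM] A. Dvoretzky and Th. Motzkin. *A problem of arrangements.* Duke Math. J., 14 (1947), 305–313.

[DR] J. Dastidar and D. Ross. *Matroid psi classes.* arXiv:2102.08425.

[E] C. Eur. *Divisors on matroids and their volumes.* arXiv:1803.07103.

[GL] M. Gillespie and J. Levinson. *Products of boundary classes on $\overline M_{0,n}$ via balanced weights.* arXiv:2311.09557.

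[Ka] R. Kaufmann. *The intersection form in $H^*(\overline M_{0n})$ and the explicit Künneth formula in quantum cohomology.* arXiv:alg-geom/9608026.

[Ke] S. Keel. *Intersection theory of moduli space of stable $n$-pointed curves of genus zero.* Trans. AMS, 330 (1992), 545–574.

[KMK] M. Kontsevich and Yu. Manin (with an appendix by R. Kaufmann). *Quantum cohomology of a product.* Invent. Math., 124 (1996), 313–339. Numbering as in arXiv:q-alg/9502009.

[Q] J. Qi. *A tree-based algorithm for the integration of monomials in the Chow ring of the moduli space of stable marked curves of genus zero.* arXiv:2101.03789. See also arXiv:2102.03575.
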